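\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[A subtraction-free snake graph calculus]{A subtraction-free snake graph calculus and the dual canonical basis of cluster algebras from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every snake graph, and every band graph other than a bracelet of a simple loop, expands with non-negative coefficients in the band basis, which is the dual canonical basis of a cluster algebra from an unpunctured surface. The same holds for all products of such graphs. The proof is a procedure for resolving crossings that never subtracts. It gives a cancellation-free rule for the structure constants of the basis, and it also applies to the classical skein algebras of closed surfaces of genus at least two.

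As a consequence, the cluster character of every object of the cluster category is positive in the dual canonical basis, and the basis consists of the extremal cluster characters.
\end{abstract}

\maketitle

\section{Introduction}

This article has two main results: a positivity theorem for arbitrary curves on a surface in the dual canonical basis, and a rule that computes the coefficients without cancellation.

Cluster algebras were introduced in \cite{FZ} as a framework for dual canonical bases. For those that come from surfaces \cite{FG,FST}, each arc or loop $\gamma$ has a Laurent polynomial $x_\gamma$, which is a sum over perfect matchings of a snake graph or a band graph \cite{MSW1,MSW2}. Multicurves without crossings give three bases, according to whether $n$ parallel copies of a loop $h$ are read as $x_h^n$, as $T_n(x_h)$ or as $U_n(x_h)$. Here $T_n$ and $U_n$ are the Chebyshev polynomials of the first and second kind. These are the \emph{bangle}, \emph{bracelet} and \emph{band} bases \cite{MSW2,T}. The first is the generic basis \cite{GLS} and the second is the theta basis \cite{MQ}. Qin and Shen \cite{QS} proved that the third is the common triangular basis, that is, the dual canonical basis of the cluster algebra.

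The snake graph calculus of \c{C}anak\c{c}\i\ and Schiffler \cite{CS1,CS2,CS3} was designed to expand products in such bases. It resolves one crossing at a time, and some of its rules have negative terms. Thurston \cite{T} showed that a careful choice of crossing avoids all signs in the bracelet basis. For the band basis no such choice exists. On a one-holed torus with generators $a,b$, the simple loops $ab$ and $ab^{-1}$ cross twice, and
\begin{equation}\label{eq intro}
x_{ab}\,x_{ab^{-1}}=U_2(x_a)+U_2(x_b)+x_{[a,b]}.
\end{equation}
Whichever crossing is resolved first, one of the two resulting terms is a bracelet $T_2=U_2-1$. Its negative part is cancelled only by the other term.

We show that this difficulty can always be confined to a small covering surface. Call a loop \emph{admissible} if it is not a proper power of a simple loop. Arcs and loops may cross themselves any number of times.

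\begin{thm}\label{thm intro}
Let $(S,M)$ be a surface as in section \ref{sect skein}. Every product of elements $x_\tau$, with $\tau$ an arc, and $U_n(x_h)$, with $h$ an admissible loop, is a non-negative integer combination of the band basis. The coefficient of a basis element is the number of reductions of that shape, in the sense of Definition \ref{def red}. If a loop $h$ is not admissible, then $x_h$ has a negative coefficient.
\end{thm}

For a product of two basis elements this is a Littlewood--Richardson rule for the dual canonical basis. The theorem also applies to the cluster characters of all objects of the cluster category, rigid or not, and it characterises the basis in terms of them (Corollary \ref{cor char}).

The closest earlier results are the following. Thurston \cite[Theorem 2]{T} proved that diagrams with the minimal number of crossings are positive in the bracelet basis. Each band element is a sum of bracelet elements, so for the products above our statement is stronger. Positivity of the structure constants of the band basis was conjectured in \cite{T}. It was proved by Queffelec \cite{Q} for surfaces without marked points, including the quantum case, using foams and Khovanov homology. Arthamonov, Sarafannikov and Solovyev \cite{ASS} reduced that statement, and its analogue for bracelets, to products of two simple curves. The papers \cite{Q,ASS} concern products of basis elements, and they do not give a cancellation-free rule for the coefficients. Our proof does not use the positivity theorems of \cite{T,Q,ASS}. It does borrow from Thurston the strategy of choosing where to resolve, and our treatment of $U_n$ of a simple loop is a counting version of \cite[Proposition 3.2]{ASS}.

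Our results are for the commutative algebra, with $q=1$. We do not obtain a quantum version, and we do not treat arcs that end at punctures. The rule is a recursive count and not a closed formula.

The article is organized as follows. Section \ref{sect 2} recalls the skein algebra and the facts about covers that we need. Section \ref{sect 3} interprets Chebyshev polynomials as counts of walks. In section \ref{sect 4} we construct the resolutions, which take place in a disc, an annulus, a pair of pants or a one-holed torus. Theorem \ref{thm intro} is proved in section \ref{sect 5}. Section \ref{sect 6} gives the consequences for cluster algebras with principal coefficients.

\section{Curves, products and covers}\label{sect 2}

\subsection{The skein algebra}\label{sect skein}
Let $S$ be a compact connected oriented surface and $M\subset\partial S$ a finite set with $2\chi(S)<|M|$. Both $M$ and $\partial S$ may be empty. The inequality excludes the sphere, the torus, the unmarked annulus and discs with at most two marked points. We fix a hyperbolic metric on $S\setminus M$ with geodesic boundary and with ideal vertices at $M$.

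An \emph{arc} is a homotopy class of unoriented paths with endpoints in $M$, other than the class of a constant path. Boundary segments count as arcs. A \emph{loop} is a non-trivial free homotopy class of unoriented closed curves. It is \emph{primitive} if it is not a proper power. An arc or loop is \emph{simple} if it has a representative without crossings.

The skein algebra $\Sk(S)$ is spanned over $\ZZ$ by generic diagrams of curves with endpoints in $M$. A crossing equals the sum of its two smoothings, a contractible circle equals $-2$, and a contractible arc equals $0$. Multiplication is union. For an arc or loop $\gamma$, let $x_\gamma$ be the class of a small generic perturbation of its geodesic. We use the following standard facts, see \cite{T,Mu,FG,MW}.
\begin{itemize}
\item[(S1)] The diagrams without crossings and without contractible components, up to isotopy, form a basis of $\Sk(S)$.
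\item[(S2)] A diagram whose components are homotopic to $\gamma_1,\dots,\gamma_r$ has class $\pm x_{\gamma_1}\cdots x_{\gamma_r}$. Removing a kink changes the sign.
\item[(S3)] If $M=\emptyset$, every hyperbolic structure defines a ring homomorphism $\Sk(S)\to\mathbb{R}$ that sends $x_h$ to the absolute value of the trace of the holonomy of $h$.
\end{itemize}

Let $U_{-1}=0$, $U_0=1$ and $U_{n+1}(t)=tU_n(t)-U_{n-1}(t)$. Then
\begin{equation}\label{eq CG}
U_mU_n=U_{m+n}+U_{m+n-2}+\dots+U_{|m-n|}.
\end{equation}
For $k\ge1$ let $T_k=U_k-U_{k-2}$. For every loop $h$ we have $x_{h^k}=T_k(x_h)$.

\subsection{Products and bands}
\begin{defn}
A \emph{product} $C$ is a finite multiset whose members are arcs and pairs $(h,n)$, where $h$ is a loop and $n\geq1$. Its value is
\[x_C=\prod_{\tau\in C}x_\tau\prod_{(h,n)\in C}U_n(x_h).\]
We write $h$ for $(h,1)$ and omit pairs $(h,0)$. The product is \emph{admissible} if all its loops are admissible.

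A \emph{diagram of $C$} has one component for each arc and $n$ components homotopic to $h$ for each pair $(h,n)$. Let $\crs(C)$ be the least number of crossings of such a diagram. A \emph{band} is a product $B$ with $\crs(B)=0$ in which no loop appears in two pairs.
\end{defn}

By (S1), the values $x_B$ of the bands form a basis of $\Sk(S)$, the \emph{band basis}. We say that $B$ \emph{occurs} in an element if the coefficient of $x_B$ in it is non-zero. For a simple loop $\alpha$, let $i(\alpha,C)$ be the least number of points in which a representative of $\alpha$ meets a diagram of $C$.

\begin{lem}\label{lem support}
Let $D$ be a diagram of $C$ and let $B$ occur in $x_C$. Then a diagram of $B$ is obtained from $D$ by deleting some components, smoothing all remaining crossings, and deleting some components again. In particular, $i(\alpha,B)\le i(\alpha,C)$ for every simple loop $\alpha$.
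\end{lem}
\begin{proof}
By (S2), $x_C$ is an integer combination of classes of unions of components of $D$. Smooth all their crossings. Each resulting class is a combination of bands obtained by deleting loops.
\end{proof}

\subsection{Covers}
Let $\pi=\pi_1(S)$. Every non-trivial element of $\pi$ has an axis in the universal cover and lies in a unique maximal cyclic subgroup. For a finitely generated subgroup $H$, the corresponding cover is obtained from a compact surface $S_H$ by removing a closed subset of the boundary. On $S_H$ we mark only the endpoints of the arcs under consideration.

The projection $p$ induces a ring homomorphism $\Sk(S_H)\to\Sk(S)$, because the defining relations are local. It sends $x_\gamma$ to $x_{p(\gamma)}$, because it maps geodesics to geodesics. Thus every identity in $\Sk(S_H)$ gives one in $\Sk(S)$.

\begin{lem}\label{lem descent}
Let $C=p(C')\sqcup C_2$, where $C'$ is a product in $S_H$ with $\crs(C')>0$. If a band $B$ of $S_H$ occurs in $x_{C'}$, then $\crs(p(B)\sqcup C_2)<\crs(C)$.
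\end{lem}
\begin{proof}
Take a diagram $D$ of $C$ with $\crs(C)$ crossings. The components belonging to $p(C')$ lift to a diagram $D'$ of $C'$. The crossings of $D'$ form a non-empty set, which projects injectively to the crossings of $D$. Apply Lemma \ref{lem support} to $D'$ and project. We get a diagram of $p(B)\sqcup C_2$ in which these crossings have disappeared and no new ones have appeared.
\end{proof}

We recall some classical facts about groups of rank two, see \cite{G,LS}. A basis $(a,b)$ of the fundamental group of a pair of pants is \emph{standard} if $a,b,ab$ represent the three boundary loops. Every element that represents a boundary loop is the first member of a standard basis.
\begin{itemize}
\item[(G1)] Subgroups of $\pi$ generated by at most three elements are free. If $a,b\in\pi$ do not commute and $H=\langle a,b\rangle$, then $S_H$ is a one-holed torus if their axes cross, and a pair of pants otherwise.
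\item[(G2)] The simple loops of a pair of pants are the boundary loops. The simple loops of a one-holed torus are the boundary $[a,b]$ and the classes of members of bases of $H$. The latter are determined by their homology classes. The intersection number of two of them is the absolute value of the determinant of these classes.
\item[(G3)] (Nielsen) If $(a,b)$ and $(a,g)$ are bases of a free group of rank two, then $g=a^mb^{\pm1}a^{m'}$ for some integers $m,m'$.
\item[(G4)] (Sch\"utzenberger \cite{Sch}) A non-trivial commutator in a free group is not a proper power.
\end{itemize}
We also use the following observation. Simplicity is a property of the translates of an axis, so it passes to covers:
\begin{itemize}
\item[(G5)] If $g\in H$ is not a proper power in $H$, and $g=f^r$ with $r\geq1$ and $f\in\pi$ simple in $S$, then $g$ is simple in $S_H$.
\end{itemize}

\section{Reduced walks}\label{sect 3}

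\subsection{Chebyshev polynomials of a graph}
Let $\Gamma$ be a directed multigraph with finitely many edges leaving each vertex. Let $X$ be the operator that sends a vertex to the sum of the targets of its outgoing edges. A \emph{marking} of $\Gamma$ assigns to each vertex $v$ an edge $e^+_v$ from $v$ to some vertex $v'$ and an edge $e^-_v$ from $v'$ back to $v$, in such a way that no edge $e^-_v$ is of the form $e^+_w$. A walk is \emph{reduced} if it never uses an edge $e^+_v$ immediately followed by $e^-_v$.

The following is a version of the usual count of non-backtracking walks.

\begin{lem}\label{lem walk}
For a marked graph, $U_n(X)v$ is the sum of the endpoints of the reduced walks of length $n$ that start at $v$.
\end{lem}
\begin{proof}
Call this sum $W_n$. Then $W_0=v$ and $W_1=Xv$. Extend each reduced walk of length $n\geq 1$ by one edge in all possible ways. The result is either reduced, or a reduced walk of length $n-1$ with endpoint $w$ followed by $e^+_we^-_w$. Every reduced walk of length $n-1$ arises exactly once in this way, because appending $e^+_w$ keeps a walk reduced. Hence $XW_n=W_{n+1}+W_{n-1}$.
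\end{proof}

\subsection{The pair of pants}\label{sect pants}
The skein algebra of an unmarked pair of pants is $\ZZ[x,y,z]$, where the variables are the boundary loops. Its band basis consists of the polynomials $U_\mu=U_{\mu_1}(x)U_{\mu_2}(y)U_{\mu_3}(z)$ with $\mu\in\NN^3$. We call a polynomial \emph{positive} if it is a sum of these.

\begin{lem}\label{lem pants walks}
Let $\chi$ be positive and non-constant. Then $U_n(\chi)$ is positive for all $n\ge0$. If $\chi$ is a sum of at least two basis elements, then $T_k(\chi)$ is positive for all $k\ge1$.
\end{lem}
\begin{proof}
Write $\chi=U_{\mu^1}+\dots+U_{\mu^r}$ with $\mu^1\ne0$. Take $\NN^3$ as vertex set, with an edge $\nu\to\nu'$ of colour $s$ whenever $U_{\nu'}$ is a term of $U_{\mu^s}U_\nu$. By \eqref{eq CG}, $X$ is multiplication by $\chi$, and at each vertex $\nu$ there is a closed walk $\nu\to\nu+\mu^s\to\nu$ of colour $s$. Those of colour $1$ form a marking. By Lemma \ref{lem walk}, $U_n(\chi)$ counts reduced walks of length $n$ from $0$.

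Let $r\ge2$ and $k\geq2$. Appending the closed walk of colour $2$ embeds the reduced walks of length $k-2$ into those of length $k$, and it preserves endpoints. So $T_k(\chi)$ counts the reduced walks of length $k$ from $0$ that do not end with this closed walk.
\end{proof}

\subsection{Multiplication by a simple loop}
Let $\alpha$ be a simple loop and $B$ a band. If $i(\alpha,B)=0$, then \eqref{eq CG} gives
\begin{equation}\label{eq updown}
x_\alpha x_B=x_{B+\alpha}+x_{B-\alpha},
\end{equation}
where $B\pm\alpha$ has one more or one less copy of $\alpha$. The second term is absent if $\alpha$ does not appear in $B$.

If $k=i(\alpha,B)>0$, put $B$ in minimal position with $\alpha$. In a collar of $\alpha$ it consists of $k$ parallel strands. Shifting their ends cyclically by one step on one side of the collar gives a band $RB$, the \emph{fractional twist} of $B$. The opposite shift is the inverse of $R$. The next lemma is known, see \cite[Proposition 3.1]{ASS}.

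\begin{lem}\label{lem twist}
If $k=i(\alpha,B)>0$, then $i(\alpha,R^{\pm1}B)=k$, and $x_\alpha x_B-x_{RB}-x_{R^{-1}B}$ lies in the span $F$ of the bands $B'$ with $i(\alpha,B')<k$.
\end{lem}
\begin{proof}
The shift does not change the diagram outside the collar, so it creates no bigon with $\alpha$. This proves the first claim.

Write $B=B_1\sqcup B_0$, where $B_1$ consists of the members that cross $\alpha$. Modulo $F$, the element $x_{B_1}$ is the class of its diagram, and the same holds for $R^{\pm1}B_1$. Smooth the $k$ crossings of this diagram with $\alpha$. The two smoothings in which all strands turn the same way are $R^{\pm1}B_1$. Every other smoothing has a strand that turns back in the collar, so it lies in $F$. Finally, $F$ is stable under multiplication by $x_\alpha$ and $x_{B_0}$, by Lemma \ref{lem support}, and $R^{\pm1}B=R^{\pm1}B_1\sqcup B_0$.
\end{proof}

\section{Resolutions}\label{sect 4}

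\begin{defn}
A \emph{resolution} of an admissible product $C$ consists of a decomposition $C=p(C')\sqcup C_2$, where $C'$ is a product in a cover $S_H$ with $\crs(C')>0$, together with an identity
\[x_{C'}=x_{B_1}+\dots+x_{B_r}\]
in $\Sk(S_H)$. Here the $B_j$ are bands of $S_H$, not necessarily distinct, whose images $p(B_j)$ are admissible. The \emph{terms} of the resolution are the products $p(B_j)\sqcup C_2$.
\end{defn}

The terms are admissible and their values add up to $x_C$. By Lemma \ref{lem descent}, each has fewer crossings than $C$. The difficulty in constructing resolutions is admissibility, since a simple loop of $S_H$ may project to a proper power of a simple loop of $S$.

\subsection{Crossings that involve an arc}
\begin{prop}\label{prop arc}
An admissible product has a resolution if it contains
\begin{itemize}
\item[(a)] two arcs that cross, or
\item[(b)] an arc and a member $(\alpha,1)$, where $\alpha$ is a simple loop crossing the arc, or
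\item[(c)] an arc that is not simple.
\end{itemize}
\end{prop}
\begin{proof}
(a) Take $H$ trivial and two lifts that cross. Then $S_H$ is a disc with four marked points, and we use the Ptolemy relation.

(b) Take $H=\langle\alpha\rangle$ and a lift of the arc that crosses the core of the annulus $S_H$. There is a single crossing, and each of its two smoothings is a simple arc of $S_H$.

(c) A lift of the geodesic crosses its translate by some $g\neq1$. Let $H=\langle c\rangle$ be the maximal cyclic subgroup containing $g$. In the annulus $S_H$ the arc crosses itself, so its endpoints $u,v$ lie on the same boundary component. Label the paths from $u$ to $v$ as $\tau_j$, $j\in\ZZ$, in the order of their winding. We can choose the labels so that $\tau_0$ is simple, $\tau_{-1}$ is simple or trivial, and our arc is $\tau_j$ with $j\ge1$. Put $x_{\tau_{-1}}=0$ if $\tau_{-1}$ is trivial.

Smoothing the innermost crossing gives $x_{\tau_1}=x_cx_{\tau_0}+x_{\tau_{-1}}$. For $j\ge2$ it gives $x_{\tau_j}=x_cx_{\tau_{j-1}}-x_{\tau_{j-2}}$, where the sign comes from a kink; compare \cite{CS2}. Therefore
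\[x_{\tau_j}=U_j(x_c)\,x_{\tau_0}+U_{j-1}(x_c)\,x_{\tau_{-1}}.\]
The loop $c$ is primitive in $S$, so it is admissible.
\end{proof}

\subsection{Self-crossing loops}
\begin{lem}\label{lem formula}
Let $(a,e)$ be a standard basis for a pair of pants, and put $x=x_a$, $y=x_e$, $z=x_{ae}$. For $i,m\ge1$ we have
\begin{align*}
x_{a^ie^m}&=U_{i-1}(x)U_{m-1}(y)\,z+U_i(x)U_{m-2}(y)+U_{i-2}(x)U_m(y),\\
x_{a^ie^{-m}}&=U_{i-1}(x)U_{m-1}(y)\,z+U_i(x)U_m(y)+U_{i-2}(x)U_{m-2}(y).
\end{align*}
\end{lem}
\begin{proof}
Lift the holonomy of a hyperbolic structure to $SL_2(\mathbb{R})$ with $\tr a=x>2$ and $\tr e=y>2$. Then $\tr ae=-z<-2$, see \cite{G}. Extend the recursion for $U_n$ to all integers, so that $U_{-n}=-U_{n-2}$. By the Cayley--Hamilton theorem, $a^i=U_{i-1}(x)a-U_{i-2}(x)$, and similarly for $e^l$. This gives
\[-\tr(a^ie^l)=U_{i-1}(x)U_{l-1}(y)\,z+U_i(x)U_{l-2}(y)+U_{i-2}(x)U_l(y).\]
For $l=m$ all terms are non-negative, and for $l=-m$ all are non-positive. Now use (S3) and the fact that $(x,y,z)$ ranges over an open set.
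\end{proof}

\begin{lem}\label{lem standard}
Let $a,f\in\pi$ be simple in $S$, non-commuting, and with axes that do not cross. Then $H=\langle a,f\rangle$ is the group of a pair of pants, and $(a,f)$ or $(a,f^{-1})$ is a standard basis.
\end{lem}
\begin{proof}
By (G1), $S_H$ is a pair of pants. By (G5) and (G2), $a$ and $f$ are boundary loops. Choose a standard basis $(a,b)$. By (G3), $f$ or $f^{-1}$ is conjugate by a power of $a$ to some $a^jb$. Its homology class is that of a boundary loop, so $j\in\{0,1\}$. Both $(a,b)$ and $(a,(ab)^{-1})$ are standard.
\end{proof}

\begin{lem}\label{lem pants cover}
Let $c$ be a primitive loop that is not simple. There is a cover $S_H$ that is a pair of pants, with a standard basis $(a,e)$, such that
\begin{itemize}
\item[(i)] $c$ is represented by $a^ie^l$ with $i\ge1$, $l\neq0$ and $(i,l)\ne(1,1)$;
\item[(ii)] the loops $a$, $e$ and $ae$ are admissible in $S$.
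\end{itemize}
\end{lem}
\begin{proof}
The elements $a^ie^l$ and $a^{-i}e^{-l}$ represent the same unoriented loop. So in (i) it is enough to obtain $il\ne0$ and $(i,l)\neq\pm(1,1)$.

Take a shortest segment of the closed geodesic whose two endpoints coincide, and use this point as base point. The segment is an embedded geodesic loop, so it represents an element $a$ that is simple in $S$. Since $a$ and $c$ are primitive and only one of them is simple, they do not commute. Let $H_0=\langle a,c\rangle$. The segment lifts to a closed curve in $S_{H_0}$, so the geodesic of $c$ crosses itself in this cover. Since $c$ is a member of a basis, (G2) shows that $S_{H_0}$ is not a one-holed torus. Thus it is a pair of pants, and $a$ is a boundary loop by (G5).

Choose a standard basis $(a,b)$ of $H_0$. By (G3), the loop $c$ is represented by $a^jb$ for some $j$. We have $j\notin\{0,1\}$ because $c$ is not simple in $S_{H_0}$. If $b$ and $ab$ are admissible, we are done with $e=b$.

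Otherwise one of the elements $g\in\{b,ab\}$ equals $f^m$, with $m\ge2$ and $f$ simple in $S$. Then $c$ is represented by $a^if^m$ with $i=j$ or $i=j-1$, so $i\ne0$. The axis of $f$ is that of $g$, and it is disjoint from that of $a$. By Lemma \ref{lem standard}, the group $H=\langle a,f\rangle$ has a standard basis $(a,e)$ with $e=f^{\pm1}$. This gives (i), with $l=\pm m$.

The loops $a$ and $e$ are simple, hence admissible. Suppose that $ae=d^r$ with $r\ge2$ and $d$ simple in $S$. The axes of $a$ and $d$ are disjoint, so Lemma \ref{lem standard} applies to $\langle a,d\rangle$. In this pair of pants $e=a^{-1}d^r$ is simple by (G5), so it is a boundary loop. But its homology class in the basis $(a,d)$ is $(-1,r)$, while boundary loops have coordinates in $\{0,\pm1\}$. This contradiction proves (ii).
\end{proof}

\begin{prop}\label{prop loop}
An admissible product has a resolution if it contains a member $(h,n)$ with $h$ not simple.
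\end{prop}
\begin{proof}
Write $h=c^k$ with $c$ primitive and $k\geq1$. Since $h$ is admissible and not simple, $c$ is not simple. Take the cover of Lemma \ref{lem pants cover} and let $C'=\{((a^ie^l)^k,n)\}$. By (i) and (G2), $\crs(C')>0$.

By (i) and Lemma \ref{lem formula}, $\chi=x_{a^ie^l}$ is a non-constant sum of at least two basis elements. By Lemma \ref{lem pants walks}, $T_k(\chi)$ is positive. It is non-constant, so the same lemma shows that $x_{C'}=U_n(T_k(\chi))$ is positive. Its terms are indexed by the walks described in that lemma, and their images are admissible by (ii).
\end{proof}

\subsection{Two simple loops}
\begin{prop}\label{prop two}
An admissible product has a resolution if it contains members $(\alpha,1)$ and $(\beta,1)$, where $\alpha$ and $\beta$ are simple loops that cross.
\end{prop}
\begin{proof}
Consider all triples $(H,\alpha',\beta')$, where $H\subset\pi$ is free of rank two and $\alpha',\beta'\in H$ represent $\alpha,\beta$ and have crossing axes. Such triples exist by (G1). In each of them $\alpha',\beta'$ are crossing simple loops of $S_H$, so $S_H$ is a one-holed torus. Their intersection number $k$ in $S_H$ is at most that of $\alpha$ and $\beta$ in $S$. Choose a triple with $k$ maximal.

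\emph{Claim. If $g\in H$ is non-trivial and not a proper power in $H$, then $g$ is admissible in $S$.}

Suppose that $g=f^r$ with $r\ge2$ and $f$ simple in $S$. By (G5), $g$ is simple in $S_H$. If $g$ is the boundary loop, then it is a commutator $[a,b]$. This contradicts (G4) in the free group $\langle a,b,f\rangle$. So $H$ has a basis $(g,d)$. Then $H'=\langle f,d\rangle$ is free of rank two and contains $H$, and the induced map on homology has determinant $\pm r$. By (G2), the triple $(H',\alpha',\beta')$ has intersection number $rk>k$. This proves the claim.

\emph{Case $k=2$.} The homology classes of $\alpha'$ and $\beta'$ are primitive and have determinant $\pm2$, so their half sum and half difference form a basis of the homology. Hence $H$ has a basis $(a,b)$ in which the two loops are $ab$ and $ab^{-1}$. The four smoothings are two copies of $a$, two copies of $b$, the boundary loop, and a contractible circle. This gives \eqref{eq intro}, and $a$, $b$ and $[a,b]$ are admissible by the claim.

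\emph{Case $k\ne2$.} Choose a basis $(a,b)$ with $a=\alpha'$. All $k$ crossings of $\beta'$ with $a$ have the same sign. Cutting $S_H$ along $a$ gives a pair of pants, in which $\beta'$ becomes $k$ simple arcs joining the two copies of $a$. Such an arc is unique up to sliding its endpoints. So, after orienting $\beta'$ suitably, it is represented by
\[w_j=a^{e_j}b\,a^{e_{j+1}}b\cdots a^{e_{j+k-1}}b\qquad(j\in\ZZ/k),\]
for some integers $e_j$ indexed by $\ZZ/k$. Up to conjugation by a power of $a$, the word $w_j$ is the loop $\beta'$ based at its $j$-th crossing with $a$. Thus the axes of $a$ and $w_j$ cross. In the one-holed torus with group $\langle a,w_j\rangle$ these two loops cross once, and
\begin{equation}\label{eq one}
x_a\,x_{w_j}=x_{aw_j}+x_{a^{-1}w_j}.
\end{equation}

By the claim, it remains to choose $j$ such that neither $aw_j$ nor $a^{-1}w_j$ is a proper power in $H$. This is automatic if $k=1$. Let $k\ge3$ and let $\omega$ be a primitive $k$-th root of unity. The exponent sequence of $a^{\pm1}w_j$ is obtained from $(e_s)$ by replacing $e_j$ with $e_j\pm1$. If the word is a proper power, this sequence is invariant under a non-trivial rotation, and therefore
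\[\sum_{s\in\ZZ/k}e_s\omega^s\pm\omega^j=0.\]
For each sign this holds for at most one $j$. Since $k\ge3$, some $j$ satisfies neither equation, and for this $j$ the identity \eqref{eq one} is a resolution.
\end{proof}

\section{The product rule}\label{sect 5}

\subsection{Reductions}
We attach to each admissible product $C$ a finite set of \emph{reductions}, each having a band as its \emph{shape}. The definition is by recursion on the pair
\[(\crs(C),\ \text{number of members of }C),\]
ordered lexicographically. Whenever it involves a choice, we fix one.

\begin{defn}\label{def red}
Let $C$ be an admissible product.
\begin{enumerate}
\item Suppose $\crs(C)=0$. If $C$ is a band, it has one reduction, of shape $C$. Otherwise choose two members $(\alpha,m)$ and $(\alpha,n)$. A reduction of $C$ is an integer $0\le j\le\min(m,n)$ together with a reduction of the product in which these two members are replaced by $(\alpha,m+n-2j)$.

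\item Suppose $\crs(C)>0$ and $C=\{(\alpha,n)\}\sqcup C_2$ with $\alpha$ simple and $n\ge2$. Let $\Gamma$ be the graph whose vertices are the bands $B$ with $i(\alpha,B)\le i(\alpha,C_2)$. Its edges from $B$ to $B'$ are the reductions of $\{\alpha\}\sqcup B$ of shape $B'$. Mark $\Gamma$ by edges
\[B\to B+\alpha\to B\ \text{ if }i(\alpha,B)=0,\qquad B\to RB\to B\ \text{ otherwise}.\]
A reduction of $C$ is a reduction of $C_2$ together with a reduced walk of length $n$ that starts at its shape. Its shape is the endpoint of the walk.

\item In all other cases choose a resolution of $C$. A reduction of $C$ is a term of the resolution together with a reduction of this term.
\end{enumerate}
In (1) and (3) the shape is that of the smaller reduction.
\end{defn}

\begin{thm}\label{thm main}
The reductions of an admissible product $C$ are well defined and finite in number. If $c_C^B$ is the number of those of shape $B$, then
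\[x_C=\sum_B c_C^B\,x_B.\]
In particular, $c_C^B$ does not depend on the choices made.
\end{thm}
\begin{proof}
We use induction in the lexicographic order above. Case (1) follows from \eqref{eq CG}.

In case (2), the product $C_2$ has fewer members than $C$ and no more crossings, so the theorem holds for it. By Lemma \ref{lem support}, the shapes of its reductions are vertices of $\Gamma$. For each vertex $B$ we have
\[\crs(\{\alpha\}\sqcup B)=i(\alpha,B)\le i(\alpha,C_2)<\crs(C).\]
The last inequality holds because $\crs(C)\ge n\,i(\alpha,C_2)$, $n\geq2$ and $\crs(C)>0$. So the theorem holds for $\{\alpha\}\sqcup B$. By Lemma \ref{lem support} again, the shapes of its reductions are vertices of $\Gamma$. Thus $\Gamma$ is well defined, and its operator $X$ is multiplication by $x_\alpha$.

If $i(\alpha,B)=0$, the edges leaving $B$ are given by \eqref{eq updown}. If $i(\alpha,B)>0$, Lemma \ref{lem twist} provides two distinct edges leaving $B$, with targets $RB$ and $R^{-1}B$. We use edges of the first kind as the $e^+$ and edges of the second kind as the $e^-$. So the marking exists. Lemma \ref{lem walk} now gives the formula for $x_C=U_n(x_\alpha)\,x_{C_2}$.

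In case (3) we have $\crs(C)>0$, and every simple loop of $C$ appears only in pairs with $n=1$. If some arc or loop of $C$ is not simple, then $C$ has a resolution by Proposition \ref{prop arc}(c) or Proposition \ref{prop loop}. Otherwise two of its members cross, and it has a resolution by Proposition \ref{prop arc}(a), Proposition \ref{prop arc}(b) or Proposition \ref{prop two}. The terms of the resolution are admissible and have fewer crossings, so the theorem holds for each of them. Adding up gives the formula for $x_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro}]
The first two assertions are Theorem \ref{thm main}. If $h=\alpha^k$ with $\alpha$ simple and $k\ge2$, then $x_h=U_k(x_\alpha)-U_{k-2}(x_\alpha)$ has a negative coefficient.
\end{proof}

\begin{cor}\label{cor LR}
For bands $B_1,B_2,B$, the coefficient of $x_B$ in $x_{B_1}x_{B_2}$ is the number of reductions of $B_1\sqcup B_2$ of shape $B$.
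\end{cor}

\subsection{Examples}
\begin{example}
On the one-holed torus we compute $U_2(x_a)U_2(x_b)$ by walks for $\alpha=b$, starting at the band $(a,2)$. The first step is
\[x_bU_2(x_a)=x_{a^2b}+x_b+x_{a^{-2}b},\]
and the second step is given by
\[x_bx_{a^{\pm2}b}=U_2(x_{a^{\pm1}b})+U_2(x_a)+x_{[a,b]},\qquad x_b^2=U_2(x_b)+1.\]
There are eight walks of length two. One of the two that return to $(a,2)$ is not reduced. The other seven give
\[U_2(x_a)U_2(x_b)=U_2(x_{ab})+U_2(x_{a^{-1}b})+U_2(x_a)+U_2(x_b)+2x_{[a,b]}+1.\]
\end{example}

\begin{example}
On a pair of pants the theorem is a statement about Fricke trace polynomials. Let $w\neq1$ be a word in $a,b$ that is not conjugate to $a^k$, $b^k$ or $(ab)^k$ with $|k|\ge2$. Write $\tr w$ as a polynomial in $\tr a$, $\tr b$ and $-\tr ab$, and read these variables as the characters of the three standard representations of $SL_2\times SL_2\times SL_2$. Then $\tr w$ or $-\tr w$ is the character of a representation of this group.
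\end{example}

\begin{example}
The closed torus has to be excluded. There the boundary loop in \eqref{eq intro} becomes contractible and contributes $-2$.
\end{example}

\section{Relation to cluster algebras}\label{sect 6}

In this section $\partial S\neq\emptyset$ and every boundary component contains a marked point. Fix a triangulation with interior arcs $\tau_1,\dots,\tau_N$.

\subsection{Snake and band graphs with principal coefficients}
For an arc or loop $\gamma$, let $F_\gamma\in\NN[y_1,\dots,y_N]$ be the sum of the height monomials of the perfect matchings of its snake graph, or of the good matchings of its band graph. The skein algebra embeds in the ring of Laurent polynomials in the arcs and boundary segments of the triangulation. There the matching formula \cite{MSW1,MSW2,MW} reads
\[x_\gamma=u_\gamma\,F_\gamma(\hat y_1,\dots,\hat y_N).\]
Here $u_\gamma$ is the Laurent monomial of the minimal matching, and $\hat y_j$ is the Laurent monomial given by the $j$-th column of the extended exchange matrix. This matrix has full rank \cite{Mu}, so the $\hat y_j$ are algebraically independent.

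For a loop $h$, let $Y_h$ be the product of the variables $y_j$ over the tiles of its band graph. The maximal matching contributes $u_hY_h(\hat y)=u_h^{-1}$ to $x_h$. Define $U_n(t;Y)$ by $U_0=1$, $U_1=t$ and $U_{n+1}=tU_n-YU_{n-1}$. For a product $C$, put
\[u_C=\prod_{\tau\in C}u_\tau\prod_{(h,n)\in C}u_h^n,\qquad
F_C=\prod_{\tau\in C}F_\tau\prod_{(h,n)\in C}U_n(F_h;Y_h).\]
Then $x_C=u_CF_C(\hat y)$, and $F_C$ has constant term $1$. The corresponding element with principal coefficients is
\[X_C=u_C\,F_C(y_1\hat y_1,\dots,y_N\hat y_N),\]
with all boundary segments set equal to $1$. For a single curve it is the Laurent polynomial of the snake or band graph used in \cite{MSW2,CS3}. The elements $X_B$, for bands $B$ without boundary segments, are linearly independent over $\ZZ[y]$, since they are related to the bangle basis of \cite{MSW2,CLS} by a unitriangular matrix. We call them the \emph{band elements}.

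\begin{thm}\label{thm principal}
For every admissible product $C$ there are vectors $d_B\in\NN^N$ such that
\[X_C=\sum_B c_C^B\,y^{d_B}X_B.\]
They are determined by $u_B=u_C\,\hat y^{\,d_B}$.
\end{thm}
\begin{proof}
For a loop $h$ we have $x_h=u_h+u_h^{-1}+w$, where $w$ has non-negative coefficients. Hence
\[\sum_{n\geq0}U_n(x_h)t^n=\sum_{r\ge0}\frac{(wt)^r}{(1-u_ht)^{r+1}(1-u_h^{-1}t)^{r+1}},\]
and every $x_B$ has non-negative Laurent coefficients. So no cancellation takes place in the formula of Theorem \ref{thm main}. If $c_C^B>0$, the monomial $u_B$ therefore appears in $x_C$, which gives $u_B=u_C\hat y^{\,d_B}$ with $d_B\in\NN^N$. Dividing by $u_C$ and using the independence of the $\hat y_j$, we get $F_C=\sum_Bc_C^B\,y^{d_B}F_B$. Now substitute $y_j\hat y_j$ for $y_j$ and multiply by $u_C$.
\end{proof}

\subsection{Cluster characters}
The indecomposable objects of the cluster category of $(S,M)$ over $\mathbb{C}$ are described in \cite{BZ1}. They correspond to the arcs that are not boundary segments, and to the triples $(h,\lambda,n)$ with $h$ a primitive loop, $\lambda\in\mathbb{C}^*$ and $n\ge1$. With principal coefficients, the cluster character of an arc $\tau$ is $X_\tau$, and that of $(h,\lambda,1)$ is $X_h$, see \cite{BZ2}, \cite[Section 11]{GLS} and \cite[Section 6.3]{BV}.

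For fixed $h$ and $\lambda$, the objects $(h,\lambda,n)$ form a homogeneous tube. By the multiplication formula for almost split sequences \cite{DG}, their $F$-polynomials satisfy $F_n^2=F_{n+1}F_{n-1}+Y_h^n$. Hence $F_n=U_n(F_h;Y_h)$, and the character of $(h,\lambda,n)$ is $X_{\{(h,n)\}}$. Characters are multiplicative on direct sums. So the cluster characters are the elements $X_C$ in which all loops of $C$ are primitive.

\begin{cor}\label{cor char}
The cluster character of every object of the cluster category is an $\NN[y]$-linear combination of band elements. The semiring of all $\NN[y]$-linear combinations of cluster characters is the free $\NN[y]$-module on the band elements. A non-zero member of this semiring is a monomial in $y$ times a band element if and only if it is not a sum of two non-zero members.
\end{cor}
\begin{proof}
Primitive loops are admissible, so the first claim follows from Theorem \ref{thm principal}. The band elements are linearly independent and are themselves cluster characters. This gives the other two claims.
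\end{proof}

In view of \cite{QS}, the dual canonical basis of a cluster algebra from an unpunctured surface can thus be recovered from the Laurent polynomials of its string and band modules alone.

\begin{thebibliography}{MSW2}

\bibitem[ASS]{ASS} S. Arthamonov, D. Sarafannikov and D. Solovyev, Proof of Thurston's positivity conjecture, arXiv:2612.36669.

\bibitem[BV]{BV} E. Banaian and Y. Valdivieso, Snake graphs and Caldero--Chapoton functions from triangulated orbifolds, arXiv:2310.16925.

\bibitem[BZ1]{BZ1} T. Br\"ustle and J. Zhang, On the cluster category of a marked surface without punctures, \emph{Algebra Number Theory} 5 (2011), 529--566.

\bibitem[BZ2]{BZ2} T. Br\"ustle and J. Zhang, A module-theoretic interpretation of Schiffler's expansion formula, arXiv:1105.5673.

\bibitem[CLS]{CLS} \.I. \c{C}anak\c{c}\i, K. Lee and R. Schiffler, On cluster algebras from unpunctured surfaces with one marked point, \emph{Proc. Amer. Math. Soc. Ser. B} 2 (2015), 35--49.

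\bibitem[CS1]{CS1} \.I. \c{C}anak\c{c}\i\ and R. Schiffler, Snake graph calculus and cluster algebras from surfaces, \emph{J. Algebra} 382 (2013), 240--281.

\bibitem[CS2]{CS2} \.I. \c{C}anak\c{c}\i\ and R. Schiffler, Snake graph calculus and cluster algebras from surfaces II: Self-crossing snake graphs, \emph{Math. Z.} 281 (2015), 55--102.

\bibitem[CS3]{CS3} \.I. \c{C}anak\c{c}\i\ and R. Schiffler, Snake graph calculus and cluster algebras from surfaces III: Band graphs and snake rings, arXiv:1506.01742.

\bibitem[DG]{DG} S. Dominguez and C. Geiss, A Caldero--Chapoton formula for generalized cluster categories, \emph{J. Algebra} 399 (2014), 887--893.

\bibitem[FG]{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 103 (2006), 1--211.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, Cluster algebras and triangulated surfaces. Part I: Cluster complexes, \emph{Acta Math.} 201 (2008), 83--146.

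\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, \emph{J. Amer. Math. Soc.} 15 (2002), 497--529.

\bibitem[GLS]{GLS} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, Schemes of modules over gentle algebras and laminations of surfaces, arXiv:2005.01073.

\bibitem[G]{G} W. Goldman, Trace coordinates on Fricke spaces of some simple hyperbolic surfaces, in \emph{Handbook of Teichm\"uller theory}, Vol. II, Eur. Math. Soc., 2009, 611--684.

\bibitem[LS]{LS} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MQ]{MQ} T. Mandel and F. Qin, Bracelets bases are theta bases, arXiv:2301.11101.

\bibitem[Mu]{Mu} G. Muller, Skein and cluster algebras of marked surfaces, \emph{Quantum Topol.} 7 (2016), 435--503.

\bibitem[MSW1]{MSW1} G. Musiker, R. Schiffler and L. Williams, Positivity for cluster algebras from surfaces, \emph{Adv. Math.} 227 (2011), 2241--2308.

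\bibitem[MSW2]{MSW2} G. Musiker, R. Schiffler and L. Williams, Bases for cluster algebras from surfaces, \emph{Compos. Math.} 149 (2013), 217--263.

\bibitem[MW]{MW} G. Musiker and L. Williams, Matrix formulae and skein relations for cluster algebras from surfaces, \emph{Int. Math. Res. Not.} 2013, no. 13, 2891--2944.

\bibitem[QS]{QS} F. Qin and C. Shen, Band bases as common triangular bases in cluster algebras from surfaces, arXiv:2606.02164.

\bibitem[Q]{Q} H. Queffelec, $\mathfrak{gl}_2$ foam functoriality and skein positivity, arXiv:2209.08794.

\bibitem[Sch]{Sch} M.-P. Sch\"utzenberger, Sur l'\'equation $a^{2+n}=b^{2+m}c^{2+p}$ dans un groupe libre, \emph{C. R. Acad. Sci. Paris} 248 (1959), 2435--2436.

\bibitem[T]{T} D. Thurston, Positive basis for surface skein algebras, \emph{Proc. Natl. Acad. Sci. USA} 111 (2014), 9725--9732.

\end{thebibliography}

\end{document}
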